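\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Asm}{\cA_{\rm sm}}
\newcommand{\Weyl}{\overline{\Delta(X,\sigma)}}
\renewcommand{\phi}{\varphi}
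\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spann}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{exs}[thm]{Examples}

\begin{document}

\title{Existence of crossed products of $C^*$-algebras\\ for singular actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider actions $\alpha\colon G\to\Aut(\cA)$ of topological groups on $C^*$-algebras, without continuity assumptions, and ask when they have a full crossed product host in the sense of Grundling and Neeb. We show that this happens exactly when the matrix coefficients of the admitted covariant representations are closed under pointwise limits. For a locally compact group with any spectral condition, it happens exactly when the sets of states of $\cA$ of ``bounded energy'' are weak-$*$ closed. Without a spectral condition it is equivalent to continuity of $\alpha$ in quadratic mean, and also to the absence of new covariant representations after smearing. Counterexamples delimit these criteria. As an application, every symplectic action on a Weyl algebra or a resolvent algebra has a full crossed product host for its positive energy representations. Without the energy condition, no discontinuous symplectic action of a locally compact group on a Weyl algebra has a nonzero full host, whereas finite-dimensional continuous symplectic representations always give one for the resolvent algebra.
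\end{abstract}

\section{Introduction}

The covariant representations of a strongly continuous action of a locally compact group are the representations of one $C^*$-algebra, the crossed product \cite{DKR66}. The actions $\alpha\colon G\to\Aut(\cA)$ met in bosonic quantum theory are seldom of this kind, and Grundling and Neeb \cite{GrN14} proposed a substitute for them. One fixes a host algebra $\cL$ for $G$, which selects a class of unitary representations, for instance by a spectral condition. One then asks for a \emph{full crossed product host}, a $C^*$-algebra generated by products of $\cA$ and $\cL$ which carries all the covariant representations in that class. There is at most one. By their Existence Theorem \cite[Thm.~5.6]{GrN14}, there is one if and only if the universal covariant $\cL$-representation $(\pi,U)$ is a \emph{cross representation}, i.e.
\begin{equation}\label{eq:cross}
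\pi(\cA)U(\cL)\subseteq U(\cL)\cB(\cH).
\end{equation}

Condition \eqref{eq:cross} is a norm estimate which involves the implementing unitaries and must hold uniformly over all covariant representations. The same is true of its reformulation for locally compact groups in \cite[Cor.~8.4]{GrN14}. The sequel \cite{GrN20} proves the cross property for many individual representations, among them the Fock representation for any positive one-particle Hamiltonian. It also constructs a full host for the symplectic group acting on the Weyl algebra of a finite-dimensional space, under a spectral condition. Nakae \cite{Nak25} starts from a given full host for $\cL=C^*(G)$ and uses Landstad duality to write it as an ordinary crossed product when $G$ is abelian. He also discusses the nonabelian case by way of maximal coactions, and compares full and reduced hosts for amenable groups.

Here we show that the uniform estimate can be replaced by a qualitative condition. For every group and every host algebra, a full crossed product host exists if and only if the forms $(A,L)\mapsto\la\pi(A)U(L)v,v\ra$, $\|v\|\le1$, are closed under pointwise limits (Theorem~\ref{thm:general}). If $G$ is locally compact and $\cL$ is any quotient of $C^*(G)$, the question is decided in the dual of $\cA$ alone (Theorem~\ref{thm:states}). This extends to completely metrizable groups with ``tight'' hosts. For example, positive energy representations have a full host if and only if, for each $E$, the positive functionals of norm at most $1$ and energy at most $E$ form a weak-$*$ closed set.

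For $\cL=C^*(G)$ we obtain a criterion in which no implementing unitaries occur. A full host exists if and only if
\[
\lim_{g\to e}\ \sup_{\omega}\int_K\omega\Big(\alpha_s^{-1}\big(|\alpha_g(A)-A|^2\big)\Big)\,ds=0\quad\mbox{ for all }\quad A\in\cA,
\]
where $K$ is a compact identity neighborhood and $\omega$ runs through the vector states of covariant representations. Equivalently, the $C^*$-dynamical system of smeared elements has no covariant representations beyond those of $\cA$ (Theorem~\ref{thm:lc}).

We then decide existence for the standard bosonic algebras. For positive energy representations a full host always exists, with no assumption on the symplectic space or the symplectic action, and with non-Fock and nonregular representations included (Theorem~\ref{thm:positive}). Without a spectral condition the Weyl algebra and the resolvent algebra behave in opposite ways (Theorems~\ref{thm:weyl} and~\ref{thm:resolvent}).

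The paper is arranged as follows. Section~\ref{sec:basic} fixes notation and states what we use from \cite{GrN14}. Section~\ref{sec:exist} contains the two closedness criteria, and examples showing that neither hypothesis of the second can be dropped. In Section~\ref{sec:lc} we treat $\cL=C^*(G)$. There we also show that existence cannot be tested on irreducible representations. Section~\ref{sec:ex} is devoted to the bosonic examples. Two technical lemmas are proved in the appendix.

\tableofcontents

\section{Notation and basic facts}\label{sec:basic}

Inner products are linear in the first variable, $|B|^2:=B^*B$, and $\llbracket\,\cdot\,\rrbracket$ denotes the closed span. A \emph{$C^*$-action} $(\cA,G,\alpha)$ consists of a $C^*$-algebra, a topological group and an arbitrary homomorphism $\alpha\colon G\to\Aut(\cA)$. In a \emph{covariant representation} $(\pi,U)$, the representation $\pi$ is nondegenerate, $U$ is strong operator continuous, and $U_g\pi(A)U_g^*=\pi(\alpha_gA)$.

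\begin{defn} (\cite{GrN14})
(i) A \emph{host algebra} for $G$ is a $C^*$-algebra $\cL$ with a homomorphism $\eta$ from $G$ to the unitaries of $M(\cL)$, such that composition with $\eta$ maps the nondegenerate representations of $\cL$ injectively to continuous representations of $G$. The representations $U$ so obtained are the \emph{$\cL$-representations}, and we write $L\mapsto U(L)$ for the associated representation of $\cL$. One has $U(\cL)''=U(G)''$. The host is \emph{full} if all continuous unitary representations occur.

(ii) A \emph{crossed product host} for $(\alpha,\cL)$ is a $C^*$-algebra $\cC$ with morphisms $\eta_\cA\colon\cA\to M(\cC)$ and $\eta_\cL\colon\cL\to M(\cC)$, such that $\eta_\cL$ is nondegenerate, the unitaries $\tilde\eta_\cL(\eta(g))$ implement $\alpha$, and $\eta_\cA(\cA)\eta_\cL(\cL)$ is a generating subset of $\cC$. It is \emph{full} if, for every covariant $\cL$-representation $(\pi,U)$, some representation of $\cC$ maps each $\eta_\cA(A)\eta_\cL(L)$ to $\pi(A)U(L)$.
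\end{defn}

The \emph{universal} covariant $\cL$-representation is the direct sum of the GNS representations of all states of the discrete crossed product $\cA\rtimes_\alpha G_d$ which yield covariant $\cL$-representations. For a unitary representation $U$ we put
\[
\cB(\cH)_U:=\{S\in\cB(\cH)\mid \lim_{g\to e}\|U_gS-S\|=0\}.
\]

\begin{thm}\label{thm:GN}
{\rm(\cite[Lemma~A.1, Prop.~4.6, Thms.~4.5, 5.1, 5.6]{GrN14})}
\begin{itemize}
\item[\rm(a)] For every $\cL$-representation, $U(\cL)\cB(\cH)$ is a closed right ideal. If $G$ is locally compact and $\cL=C^*(G)$, it equals $\cB(\cH)_U$. If $G=\R$ and $U$ has spectral measure $P$, then $S\in\cB(\cH)_U$ if and only if $P([-E,E])S\to S$ in norm as $E\to\infty$.
\item[\rm(b)] A full crossed product host exists if and only if the universal covariant $\cL$-representation $(\pi,U)$ satisfies \eqref{eq:cross}, if and only if all covariant $\cL$-representations do. It is then $\cC=\llbracket\pi(\cA)U(\cL)\rrbracket$, and its nondegenerate representations correspond bijectively to the covariant $\cL$-representations.
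\end{itemize}
\end{thm}

Unless stated otherwise, $(\pi,U)$ is from now on the universal covariant $\cL$-representation, $\cH$ is its space, and
\[
\cM:=(\pi(\cA)\cup U(G))'',\qquad \cN:=\pi(\cA)'',\qquad\beta_g:=\Ad U_g.
\]
Every covariant $\cL$-representation is contained in a multiple of $(\pi,U)$. So these representations are exactly the pairs $(\theta\circ\pi,\theta\circ U)$ with $\theta$ a unital normal representation of $\cM$. Let $\fQ$ be the set of normal positive functionals on $\cM$ of norm at most $1$. By universality these are the functionals $\la\,\cdot\,v,v\ra$ with $v\in\cH$, $\|v\|\le1$.

A representation of a weakly dense $C^*$-subalgebra of $\cM$ or $\cN$ is called \emph{normal} if it has a normal extension. If all nondegenerate representations of a weakly dense $\cD\subseteq\cM$ are normal, then restriction identifies $\fQ$ with the weak-$*$ compact set $\fQ(\cD)$ of positive functionals on $\cD$ of norm at most $1$. By Theorem~\ref{thm:GN}(b) this applies to a full crossed product host.

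\begin{rem}\label{rem:Salpha}
We write $\fS_\alpha(\cA)$ for the set of vector states of all covariant representations. It has a description in terms of $\alpha$ alone, which goes back to Borchers and Halpern (see \cite{BGN20}): $\omega\in\fS_\alpha(\cA)$ if and only if all functionals $\omega(B\,\cdot\,C)$, $B,C\in\cA$, have norm continuous orbits. Indeed, the elements of $\cA^*$ with this property form a closed invariant $\cA$-bimodule. This is the predual of a direct summand of $\cA^{**}$, whose standard form is a covariant representation.
\end{rem}

\begin{defn}
A host algebra is \emph{tight} if $U(\cL)\cB(\cH)=\cB(\cH)_U$ for every $\cL$-representation $U$.
\end{defn}

Using a faithful representation of $\cL$, we see that tightness implies $\|\eta(g)L-L\|\to0$ as $g\to e$.

\begin{exs}\label{ex:tight}
(1) If $G$ is locally compact, every quotient of $C^*(G)$ is tight, by Theorem~\ref{thm:GN}(a).

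(2) Let $G$ be arbitrary and $\eta$ strictly continuous. Suppose that there are a continuous one-parameter subgroup $\gamma$ and an element of $\cL$ which acts in every $\cL$-representation as $e^{-H}$, where $U_{\gamma(t)}=e^{itH}$. Then $f(H)\in U(\cL)$ for $f\in C_0(\R)$, so that
\[
U(\cL)\cB(\cH)\subseteq\cB(\cH)_U\subseteq\cB(\cH)_{U\circ\gamma}\subseteq U(\cL)\cB(\cH).
\]
Thus $\cL$ is tight. Hosts of this kind arise from semibounded representations of infinite-dimensional Lie groups \cite{NSZ17}.
\end{exs}

The next lemma adapts \cite[Lemma~8.1]{GrN14}.

\begin{lem}\label{lem:gen}
Let $\cL$ be tight. Any covariant $\cL$-representation $(\pi,U)$ is a cross representation if and only if
\begin{equation}\label{eq:cont}
\lim_{g\to e}\|\pi(\alpha_gA-A)U(L)\|=0
\end{equation}
for all $A\in\cA$ and $L\in\cL$. It suffices to take $A$ in a $*$-invariant generating set and $L$ in a dense set.
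\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq:ident}
(U_g-\1)\pi(A)U(L)=\pi(\alpha_gA-A)U(L)+\pi(\alpha_gA)U(\eta(g)L-L).
\end{equation}
Hence \eqref{eq:cont} says that $\pi(A)U(L)\in\cB(\cH)_U$. This holds for a dense set of $L$ if and only if $\pi(A)\cB(\cH)_U\subseteq\cB(\cH)_U$, and such $A$ form a closed subalgebra.
\end{proof}

\section{Full crossed product hosts -- closedness criteria}\label{sec:exist}

We begin with a criterion which needs no assumption on $G$ or $\cL$.

\begin{thm}\label{thm:general} {\rm(Existence Theorem, general hosts)}
Let $(\cA,G,\alpha)$ be a $C^*$-action and $\cL$ be a host algebra for $G$. Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $(\alpha,\cL)$ has a full crossed product host.
\item[\rm(ii)] The set $\fF$ of all functions $(A,L)\mapsto\omega(\pi(A)U(L))$, $\omega\in\fQ$, is closed under pointwise convergence on $\cA\times\cL$.
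\end{itemize}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): $\fF$ is a continuous image of the compact set $\fQ(\cC)$.

(ii) $\Rightarrow$ (i): By Tychonoff's Theorem, $\fF$ is compact. Suppose that some $S\in\pi(\cA)U(\cL)$ has distance $\delta>0$ from $U(\cL)\cB(\cH)$. Let $(E_j)$ be an approximate identity of $\cL$ with $0\le E_j\le\1$. Choose unit vectors $v_j,u_j$ such that
\[
|\la Sv_j,w_j\ra|\ge\delta/2,\quad\mbox{ where }\quad w_j:=(\1-U(E_j))u_j.
\]
Then $\|w_j\|\le1$, and $U(L)w_j\to0$ for all $L\in\cL$. By polarization,
\[
\la\,\cdot\,v_j,w_j\ra=\sum_{k=0}^3i^k\omega_{j,k},
\]
where $\omega_{j,k}\in\fQ$ is the vector functional of $\frac12(v_j+i^kw_j)$. After passing to a subnet, there are $\omega_k\in\fQ$ with $\omega_{j,k}\to\omega_k$ pointwise on $\pi(\cA)U(\cL)$. As these functionals are hermitian, they converge on $U(\cL)\pi(\cA)$ too. The normal functional $\phi:=\sum_ki^k\omega_k$ therefore satisfies $|\phi(S)|\ge\delta/2$ and
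\[
\phi(U(L)\pi(A))=\lim_j\la\pi(A)v_j,U(L^*)w_j\ra=0\quad\mbox{ for }\quad A\in\cA,\ L\in\cL.
\]
Since $U(\cL)''=U(G)''$, it follows that $\phi$ vanishes on $U(G)\pi(\cA)$. This set spans a $\sigma$-weakly dense subalgebra of $\cM$. Hence $\phi=0$, a contradiction. So \eqref{eq:cross} holds.
\end{proof}

We now want to decide existence from functionals on $\cA$ only. For $L\in\cL$ put
\[
\fE_L:=\big\{A\mapsto\omega\big(U(L)^*\pi(A)U(L)\big)\ \big|\ \omega\in\fQ\big\}\subseteq\cA^*.
\]
If $U(L)=e^{-H}$, these are the energy damped states and their multiples. We also need the $C^*$-algebra
\[
\cD:=C^*\big(U(\cL)\pi(\cA)U(\cL)\big).
\]
Approximate identities show that its weak closure contains $\pi(\cA)$ and $U(\cL)$, so it is weakly dense in~$\cM$.

\begin{thm}\label{thm:states} {\rm(Existence Theorem, tight hosts)}
Let $(\cA,G,\alpha)$ be a $C^*$-action, where $G$ is locally compact or completely metrizable, and let $\cL$ be a tight host algebra for $G$. Then the following are equivalent:
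\begin{itemize}
\item[\rm(i)] $(\alpha,\cL)$ has a full crossed product host.
\item[\rm(ii)] Every nondegenerate representation of $\cD$ is normal, i.e.\ comes from a covariant $\cL$-representation.
\item[\rm(iii)] $\fE_L$ is weak-$*$ closed in $\cA^*$ for every $L\in\cL$.
\item[\rm(iv)] For every $L$ in a dense subset of $\cL$, each $\phi$ in the weak-$*$ closure of $\fE_L$ satisfies
\[
\lim_{g\to e}\phi\big(|\alpha_gA-A|^2\big)=0\quad\mbox{ for all }\quad A\in\cA.
\]
\end{itemize}
In this case $\cD$ is the full crossed product host.
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): As $\cL$ acts nondegenerately on $\cC=\llbracket\pi(\cA)U(\cL)\rrbracket$, we have $\cC=\llbracket U(\cL)\cC\rrbracket=\cD$.

(ii) $\Rightarrow$ (iii): $\fE_L$ is a continuous image of the compact set $\fQ(\cD)$.

(iii) $\Rightarrow$ (iv): The elements of $\fE_L$ are vector functionals of $\pi$, and $g\mapsto\pi(\alpha_gA)$ is strong operator continuous.

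(iv) $\Rightarrow$ (i): Fix $A\in\cA$ and $L$ as in (iv). For $\|v\|\le1$ put
\[
d_v(g):=\|(U_g-\1)\pi(A)U(L)v\|,\qquad\phi_v:=\la\pi(\cdot)U(L)v,U(L)v\ra\in\fE_L.
\]
The functions $d_v$ are uniformly bounded, so their pointwise closure $\Delta\subseteq\R^G$ is compact. The relations
\begin{equation}\label{eq:length}
d(e)=0,\qquad |d(g)-d(h)|\le d(g^{-1}h)\le d(g)+d(h)
\end{equation}
hold for every $d_v$, hence for every $d\in\Delta$.

Let $d=\lim_jd_{v_j}\in\Delta$. Passing to a subnet, we may assume that $\phi_{v_j}$ has a weak-$*$ limit $\phi$. From \eqref{eq:ident} we obtain in the limit
\[
d(g)\le\phi\big(|\alpha_gA-A|^2\big)^{1/2}+\|A\|\,\|\eta(g)L-L\|.
\]
By (iv), $d$ is continuous at $e$, and by \eqref{eq:length} it is continuous everywhere. Lemma~\ref{lem:equi} now shows that
\[
\|(U_g-\1)\pi(A)U(L)\|=\sup_{d\in\Delta}d(g)\to0\quad\mbox{ as }\quad g\to e.
\]
By tightness $\pi(A)U(L)\in U(\cL)\cB(\cH)$. As this ideal is closed, \eqref{eq:cross} follows.
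\end{proof}

\begin{cor}\label{cor:energy} {\rm(Spectral conditions)}
Let $G$ be locally compact abelian, $\Sigma\subseteq\widehat G$ be closed and $\cL=C_0(\Sigma)$. Let $P$ be the spectral measure of $U$. Then $(\alpha,\cL)$ has a full crossed product host if and only if
\[
\fE(\Omega):=\{\la\pi(\cdot)v,v\ra\mid v\in P(\Omega)\cH,\ \|v\|\le1\}
\]
is weak-$*$ closed in $\cA^*$ for every compact $\Omega\subseteq\Sigma$.
\end{cor}

\begin{proof}
For $L\in C_c(\Sigma)$ we have $\fE_L\subseteq\|L\|^2\,\fE(\supp L)$, so closedness implies Theorem~\ref{thm:states}(iv). Conversely, let $\cC$ be a full host. A functional $\omega\in\fQ$ is supported by $P(\Omega)$ if and only if it vanishes on $U(f)^*\cC\,U(f)$ for all $f\in C_0(\Sigma)$ with $f|_\Omega=0$. Such $\omega$ form a compact subset of $\fQ(\cC)$. If $L\in\cL$ equals $1$ on $\Omega$, then $\fE(\Omega)$ is the image of this subset under the continuous map $\omega\mapsto\omega(U(L)^*\pi(\cdot)U(L))$.
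\end{proof}

For a full host algebra we can eliminate $\cL$ as well. Call $\fE\subseteq\cA^*$ \emph{equicontinuous} if $\sup_{\phi\in\fE}\|\phi\circ\alpha_g-\phi\|\to0$ as $g\to e$, and put $\fQ_\alpha:=\{0\}\cup[0,1]\cdot\fS_\alpha(\cA)$.

\begin{cor}
In Theorem~\ref{thm:states}, assume that $\cL$ is also full. Then $(\alpha,\cL)$ has a full crossed product host if and only if $\fQ_\alpha$ contains the weak-$*$ closure of each of its equicontinuous subsets.
\end{cor}

\begin{proof}
Each $\fE_L$ is an equicontinuous subset of $\fQ_\alpha$, because $\eta(g)L\to L$. So the condition implies Theorem~\ref{thm:states}(iv). For the converse it suffices, by Theorem~\ref{thm:states}(iii), to show that every nonempty equicontinuous $\fE\subseteq\fQ_\alpha$ lies in some $\fE_L$. We may assume that $\cH\ne\{0\}$.

Regard $\fE$ as a subset of $\cN_*$, and represent $\cN$ in standard form on $\cK$. By \cite{Ha75}, positive $\phi\in\cN_*$ have representing vectors $\xi_\phi$, which span $\cK$, and $\beta$ has a unitary implementation $V$ such that
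\[
V_g\xi_\phi=\xi_{\phi\circ\beta_g^{-1}},\qquad\|\xi_\phi-\xi_\psi\|^2\le\|\phi-\psi\|.
\]
Thus $V$ is continuous, and we have a covariant $\cL$-representation on $\cK$. Let $V'$ be the multiple of $V$ on $\cK':=\bigoplus_{\phi\in\fE}\cK$ and fix a unit vector $u\in\cK$. The operator $S:=\bigoplus_\phi\la\cdot,u\ra\xi_\phi$ lies in $\cB(\cK')_{V'}$. By tightness $S=V'(L)S'$ with $L\in\cL$ and $\|S'\|\le1$. Applying this to the copy of $u$ in the summand $\phi$ gives $\phi\in\fE_L$.
\end{proof}

The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) of Theorem~\ref{thm:states} used no hypotheses. One might hope that (iii) $\Rightarrow$ (i) needs none either. This is false, even for abelian groups, commutative algebras and full hosts with strictly continuous $\eta$.

\begin{ex} (The hypothesis on $G$ cannot be dropped)
Let $G=\Q$ with the topology induced from $\R$. Its continuous unitary representations extend to $\R$, so $\cL=C^*(\R)$ is a full tight host. Let $\cA=C((\N\cup\{\infty\})\times\T)$, and let $t\in\Q$ rotate the circle over $n\in\N$ by $e^{2\pi i\,n!\,t}$ and fix the circle over $\infty$. Each $t$ moves only finitely many circles, so this is a $C^*$-action.

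Covariant representations split as direct sums over $n\le\infty$. Hence $\fE_L$ consists of the measures $\sum_{n\le\infty}c_n\phi_n$, where $c_n\ge0$, $\sum c_n\le1$, and $\phi_n$ lies in the set $\fE_L^{(n)}$ belonging to the $n$-th circle. For finite $n$ this set is compact, as the action on that circle extends to a strongly continuous action of $\R$. Taking characters for $U$ shows that $\fE_L^{(\infty)}$ consists of all positive measures of mass at most $\|L\|^2$. A convergent net in $\fE_L$ has a subnet along which $c_n$ and $\phi_n$ converge for all finite $n$. With the limiting values, its limit is $\sum_{n<\infty}c_n\phi_n$ plus a positive measure over $\infty$ of mass at most $\|L\|^2(1-\sum_{n<\infty}c_n)$. So $\fE_L$ is closed.

Let $z\in\cA$ be the circle coordinate and $t_n=1/(2\cdot n!)$. On the $n$-th summand $\alpha_{t_n}z=-z$, and $U(L)$ has norm $\|L\|$ there because we may multiply $U$ by characters. Thus $\|\pi(\alpha_{t_n}z-z)U(L)\|=2\|L\|$. By Lemma~\ref{lem:gen} there is no full crossed product host.
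\end{ex}

\begin{ex} (Tightness cannot be dropped)
Let $G=\Z$ and $\cL=C_0(\T\setminus\{1\})\oplus\C$, viewed as an algebra of Borel functions on $\T$ and represented by the Borel functional calculus of $U_1$. This is a full host (compare \cite[Ex.~4.16]{Ne08}). Let $\cA\cong\C^2$ be generated by a selfadjoint unitary $u$, with $\alpha_1(u)=-u$. Every covariant representation is a direct sum of direct integrals of the representations
\[
U_1=\begin{pmatrix}z&0\\0&-z\end{pmatrix},\qquad \pi(u)=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad z\in\T.
\]
For $f\in\cL$, the set $\fE_f$ is therefore the convex hull of the vector functionals given by
\[
Y:=\{(f(z)a,f(-z)b)\mid z\in\T,\ |a|^2+|b|^2\le1\}.
\]
The set $Y$ is compact. Indeed, if $1\ne z\to1$, the limit points are $(0,f(-1)b)$, and these are attained at $z=1$, $a=0$. The same argument applies at $-1$. As $\dim\cA^*<\infty$, the set $\fE_f$ is compact. However, if $f(-1)=1$, then for every $h\in\cL$ we have in the universal representation
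\[
\|(\1-U(h))\pi(u)U(f)\|\ge\lim_{1\ne z\to1}|1-h(z)|\,|f(-z)|=1.
\]
Letting $h$ run through an approximate identity shows that \eqref{eq:cross} fails.
\end{ex}

\section{Locally compact groups -- continuity in the mean}\label{sec:lc}

In this section $G$ is locally compact with left Haar measure $ds$, and $\cL=C^*(G)$. For compact $K\subseteq G$ we write $|K|$ for its measure and define a seminorm on $\cA$ by
\[
\|A\|_K^2:=\sup_{\omega\in\fS_\alpha(\cA)}\int_K\omega\big(\alpha_s^{-1}(A^*A)\big)\,ds=\sup_{\|v\|\le1}\int_K\|\pi(\alpha_s^{-1}A)v\|^2\,ds.
\]
It is a noncommutative analog of Stepanov's norm, and by Remark~\ref{rem:Salpha} it is expressed through $\alpha$ alone. Replacing $K$ by $Kg$ multiplies it by a constant, so all compact identity neighborhoods give equivalent seminorms.

For $f\in C_c(G)$ and $B\in\cN$ let $\beta_f(B):=\int f(g)\beta_g(B)\,dg$, a weak integral. The \emph{smeared algebra}
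\[
\Asm:=C^*\{\beta_f(\pi(A))\mid f\in C_c(G),\ A\in\cA\}
\]
is weakly dense in $\cN$, and $\beta$ is strongly continuous on it. Every covariant representation of $\cA$ gives one of $\Asm$. The familiar drawback of smearing is that other covariant representations may appear (cf.\ the introduction of \cite{BGN20}). This turns out to be the only obstruction to the existence of a full host.

\begin{thm}\label{thm:lc} {\rm(Existence Theorem, locally compact groups)}
Let $(\cA,G,\alpha)$ be a $C^*$-action of a locally compact group and $K$ be a compact identity neighborhood. Then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $(\alpha,C^*(G))$ has a full crossed product host.
\item[\rm(ii)] $(\alpha,C_r^*(G))$ has a full crossed product host.
\item[\rm(iii)] $\lim_{g\to e}\|\alpha_gA-A\|_K=0$ for all $A\in\cA$, or just for all $A$ in a $*$-invariant generating set.
\item[\rm(iv)] In every covariant representation $(\rho,V)$ of $(\Asm,G,\beta)$, the representation $\rho$ is normal.
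\end{itemize}
In this case the host in {\rm(i)} is $\Asm\rtimes_\beta G$.
\end{thm}

For abelian $G$, the fact that a full host is an ordinary crossed product is due to Nakae \cite{Nak25}, who also uses the regular representation in his comparison of full and reduced hosts. The proof below needs neither duality nor amenability.

\begin{proof}
(i) $\Rightarrow$ (ii) follows from Theorem~\ref{thm:GN}(b), as all covariant representations are cross representations.

(ii) $\Rightarrow$ (iii): Let $\lambda$ be the left regular representation, and consider the covariant representation $(\1\otimes\pi,\lambda\otimes U)$ on $L^2(G,\cH)$. By Fell's absorption principle, $\lambda\otimes U$ is a multiple of $\lambda$. So this is a cross representation by (ii). Choose $f,h\in C_c(G)$ with $f*h\ge1$ on $K$. The operator $(\lambda\otimes U)(f)$ maps the function $s\mapsto h(s)U_sv$ to $s\mapsto(f*h)(s)U_sv$. Hence
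\[
\|B\|_K\le\|h\|_2\,\|(\1\otimes\pi(B))(\lambda\otimes U)(f)\|\quad\mbox{ for }\quad B\in\cA.
\]
Now take $B=\alpha_gA-A$ and apply Lemma~\ref{lem:gen}.

(iii) $\Rightarrow$ (i): For $f\in C_c(G)$ we have $\pi(B)U(f)v=\int f(s)U_s\pi(\alpha_s^{-1}B)v\,ds$. The Cauchy--Schwarz inequality gives
\[
\|\pi(B)U(f)\|\le\|f\|_2\,\|B\|_{K\cup\supp f},
\]
and Lemma~\ref{lem:gen} applies again.

For the remaining implications let $q\colon\Asm\rtimes_\beta G\to\cM$ be the integrated form of $({\rm id},U)$. Its image is $\cC':=\llbracket\Asm U(\cL)\rrbracket$. We make two observations.

First, $\cD\subseteq\cC'$. Indeed, let $f\ge0$ have integral $1$ and support shrinking to $e$. Then
\[
U(L)\beta_f(\pi(A))U(L')=\int f(g)\,U(L\eta(g))\,\pi(A)\,U(\eta(g)^*L')\,dg\ \longrightarrow\ U(L)\pi(A)U(L')
\]
in norm, and the left hand side lies in $\cC'$.

Second, if $(\rho,V)$ is a covariant representation of $\Asm$ and $\rho$ is normal, then
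\begin{equation}\label{eq:factor}
\rho\times V=\theta\circ q\quad\mbox{ for a normal representation $\theta$ of $\cM$.}
\end{equation}
Indeed, covariance persists for the normal extension $\bar\rho$ to $\cN$. So $(\bar\rho\circ\pi,V)$ is a covariant representation of $\cA$, hence equal to some $(\theta\circ\pi,\theta\circ U)$. By normality $\theta|_\cN=\bar\rho$.

(iv) $\Rightarrow$ (i): By \eqref{eq:factor}, all nondegenerate representations of $\cC'$ are normal. Since $\cD\subseteq\cC'$, each $\fE_L$ is a continuous image of the compact set $\fQ(\cC')$. Now apply Theorem~\ref{thm:states}.

(i) $\Rightarrow$ (iv): Let $\cC=\cD$ be the full host. By Lemma~\ref{lem:gen}, $g\mapsto\pi(\alpha_gA)U(L)\in\cC$ is norm continuous. Thus each generator $B=\beta_f(\pi(A))$ of $\Asm$ satisfies $BU(\cL)\subseteq\cC$, and hence $B\cC\subseteq\llbracket BU(\cL)\cC\rrbracket\subseteq\cC$. It follows that $\cC'\subseteq\cC$, so that $\cC'=\cC$.

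Let $(\rho,V)$ be a covariant representation of $\Asm$. The pair $(\1\otimes\rho,\lambda\otimes V)$ is equivalent to the regular representation induced from $\rho$. Among regular representations, those induced from faithful ones have the smallest kernel \cite[Sect.~7.2]{Wil07}. Applying \eqref{eq:factor} to $(\1\otimes{\rm id},\lambda\otimes U)$, we get
\[
\ker q\subseteq\ker\big((\1\otimes{\rm id})\times(\lambda\otimes U)\big)\subseteq\ker\big((\1\otimes\rho)\times(\lambda\otimes V)\big).
\]
So $(\1\otimes\rho)\times(\lambda\otimes V)$ factors through a nondegenerate representation of $\cC$, which is normal by (i). Its normal extension restricts to $\1\otimes\rho$ on the multipliers $\Asm$. Hence $\rho$ is normal.

Finally, (iv) and \eqref{eq:factor} show that all representations of $\Asm\rtimes_\beta G$ factor through $q$. Thus $q$ is an isomorphism onto $\cC$.
\end{proof}

\begin{ex}\label{ex:irred} (Irreducible representations do not decide existence)
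Let $\cA_0$ be the Clifford $C^*$-algebra of $L^2(\R;\R)$, with selfadjoint generators satisfying $c(\xi)c(\zeta)+c(\zeta)c(\xi)=2\la\xi,\zeta\ra\1$. Translations act on it strongly continuously. Let $\R$ act coordinatewise on $\ell^\infty(\N,\cA_0)$, and let $\cA$ be generated by $\cJ:=c_0(\N,\cA_0)$ and the translates of the selfadjoint unitary
\[
u:=\big(c(\sqrt n\,\chi_{[0,1/n]})\big)_{n\in\N}.
\]
For $t\ne0$ we have $u\alpha_t(u)+\alpha_t(u)u\in\cJ$. In a covariant representation annihilating $\cJ$, the limit $t\to0$ gives $2\cdot\1=0$. So every covariant representation is nondegenerate on $\cJ$, and the covariant representations of $\cA$ correspond exactly to the nondegenerate representations of $\cJ\rtimes\R$. An irreducible one factors through a single coordinate, hence is a cross representation.

Nevertheless there is no full crossed product host. For $n\ge1/|t|$ the $n$-th coordinate of $|\alpha_tu-u|^2$ is $2\cdot\1$, so that $\|\alpha_tu-u\|_K^2\ge2|K|$ for all $t\ne0$. In particular, it is not enough that \emph{some} $C^*$-algebra carries the covariant representations.
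\end{ex}

\section{Examples -- bosonic systems}\label{sec:ex}

Let $(X,\sigma)$ be a nondegenerate real symplectic space of any dimension and $T\colon G\to\Sp(X,\sigma)$ be a homomorphism. The Weyl algebra $\Weyl$ is generated by unitaries with $\delta_x\delta_y=e^{-i\sigma(x,y)/2}\delta_{x+y}$, and $\alpha_g(\delta_x)=\delta_{T_gx}$. The resolvent algebra $\cR(X,\sigma)$ of \cite{BG08} has generators $R(\lambda,x)$, and $\alpha_g(R(\lambda,x))=R(\lambda,T_gx)$.

We write $f\mapsto f[x]$ for the morphism $C_0(\R)\to\cR(X,\sigma)$ which takes $t\mapsto(i\lambda-t)^{-1}$ to $R(\lambda,x)$. The elements $f[x]$ with
\begin{equation}\label{eq:band}
f(t)=\int k(r)e^{irt}\,dr,\qquad k\in C_c(\R),
\end{equation}
form a $*$-invariant generating set. We need the following facts about a nondegenerate representation $\pi$ of $\cR(X,\sigma)$ (\cite[Thms.~4.1, 4.2]{BG08}). The range projection $P_x$ of $\pi(R(1,x))$ is central in $\pi(\cR(X,\sigma))''$. On its range there is a selfadjoint operator $\Phi(x)$ with $\pi(f[x])=f(\Phi(x))P_x$. If $z\in\Spann\{x,y\}$, then $P_z\ge P_xP_y$. On the range of $P_xP_y$ we have $\Phi(rz)=r\Phi(z)$ for such $z$, and the unitaries $e^{i\Phi(z)}$ satisfy the Weyl relations.

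\subsection{Positive energy representations}

\begin{defn}
A host algebra $\cL$ for a topological group $G$ is \emph{of positive energy} if there are continuous one-parameter subgroups $\gamma_1,\ldots,\gamma_d$ such that, in every $\cL$-representation $U$, the generators of the $U\circ\gamma_j$ are bounded below and
\[
U(\cL)\cB(\cH)=\bigcap_j\cB(\cH)_{U\circ\gamma_j}.
\]
\end{defn}

The basic case is $G=\R$, $\cL=C_0([0,\infty))$. More generally, let $G$ be a finite-dimensional Lie group and $\cL$ be a quotient of $C^*(G)$ for which the generators belonging to some basis of the Lie algebra are bounded below. Canonical coordinates of the second kind show that $\cL$ is of positive energy. So are the hosts in Examples~\ref{ex:tight}(2).

\begin{thm}\label{thm:positive}
Let $\cL$ be a host algebra of positive energy for $G$. For every homomorphism $T\colon G\to\Sp(X,\sigma)$, the actions on $\Weyl$ and on $\cR(X,\sigma)$ have full crossed product hosts with respect to $\cL$.
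\end{thm}

The proof rests on the following lemma. The idea is to cancel the unknown commutation factor by comparing each vector with a fixed one.

\begin{lem}\label{lem:reflect}
Let $U_t=e^{itH}$, where $H\ge0$ has spectral measure $P$. Let $W$ be a unitary, put $W_t:=U_tWU_t^*$, and assume that $WW_t=c(t)W_tW$ with scalars $c(t)$. Then
\[
\lim_{t\to0}\|(W_t-W)P([0,E])\|=0\quad\mbox{ for all }\quad E\ge0.
\]
\end{lem}

\begin{proof}
We may assume that $P([0,E])\ne0$. For a unit vector $v$ in its range and ${\rm Im}\,z\ge0$, put
\[
F_v^+(z):=\la W^*e^{izH}We^{-izH}v,v\ra,\qquad F_v^-(z):=\la We^{izH}W^*e^{-izH}v,v\ra.
\]
These functions are continuous on the closed upper half plane and holomorphic in its interior. They satisfy $F_v^\pm(0)=1$ and $|F^\pm_v(z)|\le e^{E\,{\rm Im}\,z}$. For real $t$,
\begin{equation}\label{eq:reflect}
\overline{F_v^-(t)}=\la W_tW^*v,v\ra=c(t)F_v^+(t).
\end{equation}
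Fix one such vector $w$, and choose $r>0$ with $|F_w^\pm(z)|\ge\frac12$ for $|z|\le r$, ${\rm Im}\,z\ge0$. On the disc $|z|<r$ define
\[
Q_v(z):=\begin{cases}F_v^+(z)/F_w^+(z)&\mbox{ for }{\rm Im}\,z\ge0,\\[1mm]
\overline{F_v^-(\bar z)/F_w^-(\bar z)}&\mbox{ for }{\rm Im}\,z\le0.\end{cases}
\]
By \eqref{eq:reflect} the two formulas agree on the real axis, so $Q_v$ is holomorphic by Morera's Theorem. As $Q_v(0)=1$ and $|Q_v|\le2e^{Er}$, the Schwarz Lemma gives $|Q_v(t)-1|\le3e^{Er}|t|/r$. For real $|t|<r$ it follows that
\[
\|(W_t-W)v\|^2=2-2\,{\rm Re}\,F_v^+(t)\le2|1-F_w^+(t)|+6e^{Er}|t|/r.
\]
The right hand side does not depend on $v$ and tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
It suffices to show that a $*$-invariant set of generators of $\pi(\cA)$ preserves each $\cB(\cH)_{U\circ\gamma_j}$ under left multiplication. So we may restrict to one parameter, and assume after adding a constant that $U_t=e^{itH}$ with $H\ge0$. For $B\in\cN$ and $S\in\cB(\cH)_U$ we have
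\[
(U_t-\1)BS=(\beta_tB-B)S+\beta_t(B)(U_t-\1)S,
\]
and $S$ is the norm limit of $P([0,E])S$. Hence it is enough to prove that
\begin{equation}\label{eq:E}
\lim_{t\to0}\|(\beta_tB-B)P([0,E])\|=0\quad\mbox{ for all }\quad E\ge0.
\end{equation}
For $B=\pi(\delta_x)$ this is Lemma~\ref{lem:reflect}.

Now let $B=\pi(f[x])$ with $f$ as in \eqref{eq:band}. By the Borchers--Arveson Theorem \cite[Thm.~3.2.46]{BR02}, positivity of $H$ makes $\beta$ inner on $\cN$, so $\beta$ fixes the center. Thus $P_{T_tx}=\beta_t(P_x)=P_x$, and we may restrict everything to $P_x\cH$. There Lemma~\ref{lem:reflect} applies to each $W=e^{ir\Phi(x)}$, and the norm in \eqref{eq:E} is at most
\[
\int|k(r)|\,\big\|\big(e^{ir\Phi(T_tx)}-e^{ir\Phi(x)}\big)P([0,E])\big\|\,dr.
\]
The integrand is lower semicontinuous, bounded by $2|k|$, and tends to $0$ pointwise. Dominated convergence gives \eqref{eq:E}.
\end{proof}

\subsection{The Weyl algebra without spectral condition}

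\begin{thm}\label{thm:weyl}
Let $G$ be locally compact, and assume that the action on $\Weyl$ has a nonzero covariant representation. Then $(\alpha,C^*(G))$ has a full crossed product host if and only if every $x\in X$ has an open stabilizer, i.e.\ if and only if $\alpha$ is strongly continuous.
\end{thm}

\begin{proof}
In view of Theorem~\ref{thm:lc}, it suffices to show that $\|\alpha_g\delta_x-\delta_x\|_K^2\ge2|K|$ whenever $z:=T_gx-x\ne0$. For some $c\in\T$ we have
\[
|\alpha_g\delta_x-\delta_x|^2=2\cdot\1-c\,\delta_z-\bar c\,\delta_z^*.
\]
For $y\in X$ put $\chi_y(s):=e^{i\sigma(y,T_s^{-1}z)}$, so that $\delta_y^*\alpha_s^{-1}(\delta_z)\delta_y=\chi_y(s)\alpha_s^{-1}(\delta_z)$. Reading this in a nonzero covariant representation shows that $\chi_y$ is continuous. As $\sigma$ is nondegenerate and $K$ is compact, there are $y_1,\ldots,y_m$ such that at each $s\in K$ some $\chi_{y_j}(s)$ differs from $1$.

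Pick $\omega\in\fS_\alpha(\cA)$, and let $\omega_n\in\fS_\alpha(\cA)$ be the average of the states $\omega(\delta_y^*\,\cdot\,\delta_y)$ over $y=\sum_jk_jy_j$ with $k\in\{1,\ldots,n\}^m$. Then
\[
\omega_n(\alpha_s^{-1}\delta_z)=\omega(\alpha_s^{-1}\delta_z)\prod_{j=1}^m\Big(\frac1n\sum_{l=1}^n\chi_{y_j}(s)^l\Big)\to0\quad\mbox{ for }\quad s\in K,
\]
and the claim follows by dominated convergence.
\end{proof}

Together, the last two theorems determine the admissible convex spectral conditions.

\begin{cor}
Let $\Sigma\subseteq\widehat{\R^d}$ be nonempty, closed and convex. Then $(\alpha,C_0(\Sigma))$ has a full crossed product host for all symplectic actions of $\R^d$ on all Weyl algebras if and only if $\Sigma$ contains no affine line.
\end{cor}

\begin{proof}
If $\Sigma$ contains no line, the elements of $\R^d$ which are bounded below on $\Sigma$ span $\R^d$, and Theorem~\ref{thm:positive} applies. Suppose that $p+\R\ell\subseteq\Sigma$ with $\ell\ne0$. The rotation action of $\R$ on the Weyl algebra of $X=\C$ is implemented in the Fock representation. By Theorem~\ref{thm:weyl} it has a covariant representation $(\rho,V)$ which is not a cross representation. Put $T_g:=e^{i\ell(g)}$ and $V'_g:=e^{ip(g)}V_{\ell(g)}$. Then $(\rho,V')$ is covariant with spectrum in $\Sigma$. It is not a cross representation either, since $\cB(\cH)_{V'}=\cB(\cH)_V$.
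\end{proof}

\subsection{The resolvent algebra without spectral condition}

\begin{thm}\label{thm:resolvent}
Let $\cA=\cR(X,\sigma)$.
\begin{itemize}
\item[\rm(i)] Let $G$ be locally compact, and assume that each orbit $T_Gx$ spans a finite-dimensional space on which $G$ acts continuously. Then $(\alpha,C^*(G))$ has a full crossed product host. This applies in particular to $G=\Sp(X,\sigma)$ if $\dim X<\infty$.
\item[\rm(ii)] Let $X$ be a complex Hilbert space, $\sigma={\rm Im}\la\cdot,\cdot\ra$, and $T_t=e^{ith}$ with $h$ selfadjoint. Then $(\alpha,C^*(\R))$ has a full crossed product host if and only if $h$ has finite spectrum.
\end{itemize}
\end{thm}

\begin{proof}
(i) We verify Theorem~\ref{thm:lc}(iii) for $A=f[x]$, with $x\neq0$ and $f$ as in \eqref{eq:band}. Choose an identity neighborhood $O$ for which $Y:=\Spann T_Ox$ has minimal dimension $m$. All smaller neighborhoods give the same span, so that
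\begin{itemize}
\item[$(*)$] every identity neighborhood contains $g_1,\ldots,g_m$ such that the $T_{g_i}x$ form a basis of $Y$.
\end{itemize}
If $O'$ is an identity neighborhood with $O'O'\subseteq O$, then $T_gY=Y$ for $g\in O'$. So the stabilizer $G_Y$ of $Y$ is an open subgroup, and we take $K\subseteq G_Y$.

Let $P_Y:=\bigwedge_{y\in Y}P_y$. For $g_i$ as in $(*)$ we have $P_Y=\prod_iU_{g_i}P_xU_{g_i}^*$. Letting the $g_i$ tend to $e$ gives $P_Y=P_x$, hence $P_{T_gx}=P_Y$ for all $g\in G_Y$. Thus the operators $\pi(f[T_gx])$, $g\in G_Y$, are supported on $P_Y\cH$, where the $e^{i\Phi(y)}$, $y\in Y$, form a regular Weyl system. For $\xi\in Y^*$ and $s\in G_Y$ put $p_\xi(s):=f(\xi(T_s^{-1}x))$. Lemma~\ref{lem:CV} provides a constant $c$ with
\begin{equation}\label{eq:classical}
\|\alpha_gA-A\|_K^2\le c\,\sup_{\xi\in Y^*}\int_K|p_\xi(g^{-1}s)-p_\xi(s)|^2\,ds\quad\mbox{ for }\quad g\in K.
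\end{equation}

Let $K':=K^{-1}K$. We claim that $Z_\xi:=\{s\in K'\mid\xi(T_s^{-1}x)=0\}$ is a null set if $\xi\ne0$. Otherwise we can choose the $g_i$ in $(*)$ so close to $e$ that there is an $s\in G_Y\cap\bigcap_ig_iZ_\xi$. Then $\xi$ vanishes on the basis $(T_s^{-1}T_{g_i}x)_i$ of $Y$, which is absurd.

If $\|\xi_n\|\to\infty$ and $\xi_n/\|\xi_n\|\to\xi$, then $p_{\xi_n}\to0$ on $K'\setminus Z_\xi$, because $f\in C_0(\R)$. By dominated convergence, the continuous map $Y^*\to L^2(G)$, $\xi\mapsto\chi_{K'}p_\xi$, vanishes at infinity. Its range is therefore relatively compact, so $\lambda_g\to\1$ uniformly on it. Hence the right hand side of \eqref{eq:classical} tends to $0$.

(ii) If the spectrum is finite, (i) applies. Otherwise choose $x$ whose spectral measure $\mu$ has infinite support. For $y=u(h)x$ with $u$ bounded, we have
\[
q_y(s):=\sigma(y,T_{-s}x)={\rm Im}\int e^{is\nu}u(\nu)\,d\mu(\nu).
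\]
On $[-2,2]$, the uniform closure of these functions contains ${\rm Im}\,q$ for every $q$ in the complex span of the functions $e^{is\nu}$, $\nu\in\supp\mu$. If $\supp\mu$ is bounded, it has an accumulation point. Then this span is dense in $C([-2,2])$, since Fourier transforms of measures on $[-2,2]$ are entire. So, whether $\supp\mu$ is bounded or not, the closure contains $\cos(\nu s)$ for arbitrarily large $\nu$.

Let $f\in C_0(\R)$ be odd and positive on $(0,\infty)$, and put $A=f[x]$. Let $\omega_y\in\fS_\alpha(\cA)$ be the coherent state obtained by applying $e^{i\Phi(y)}$ to the Fock vacuum. Then $\omega_y(\alpha_{-s}A)=F(q_y(s))$, where $F$ is the convolution of $f$ with a centered Gaussian depending only on $\|x\|$. The function $F$ is again odd and positive on $(0,\infty)$. Take $K=[-1,1]$ and $t=\pi/\nu\le1$. Using $\omega_y(|B|^2)\ge|\omega_y(B)|^2$ and letting $q_y$ approach $\cos(\nu s)$, we obtain
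\[
\|\alpha_tA-A\|_K^2\ge4\int_{-1}^1F(\cos\nu s)^2\,ds.
\]
This has a positive limit as $\nu\to\infty$, so Theorem~\ref{thm:lc}(iii) fails.
\end{proof}

\section{Discussion}

For tight hosts of locally compact or completely metrizable groups, a full crossed product host can fail to exist in only one way: states of bounded energy must accumulate at a functional in which the action is discontinuous. For bosonic systems with symplectic dynamics, positivity of the energy rules this out.

Two cases are not decided here. Theorem~\ref{thm:positive} covers space-time translations with spectrum in the forward light cone, but not the whole Poincar\'e group, whose semibounded directions do not span its Lie algebra. In particular we do not answer the question of \cite{GrN20} on the cross property of the Fock representation for that group. Also, the converse to Theorem~\ref{thm:resolvent}(i) has been proved only for unitary one-parameter groups.

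\section*{Appendix}
\appendix

\section{Two technical lemmas}

The first lemma is a variant of Glicksberg's theorem \cite{Gl62} that pointwise compact sets of characters of a locally compact abelian group are equicontinuous. The method is the one by which Ellis' theorem is derived from Namioka's Theorem \cite{Nam74}. The latter states that, if $G$ is a locally compact or completely metrizable space and $\Delta$ is compact Hausdorff, then a separately continuous real function on $G\times\Delta$ is jointly continuous at all points of $G_1\times\Delta$, for some dense $G_1\subseteq G$.

\begin{lem}\label{lem:equi}
Let $G$ be a locally compact or completely metrizable group. Let $\Delta$ be a pointwise compact set of continuous functions $d\colon G\to[0,\infty)$ with $d(e)=0$ and $d(g^{-1}h)\le d(g)+d(h)$. Then $\sup_{d\in\Delta}d(g)\to0$ as $g\to e$.
\end{lem}

\begin{proof}
Apply Namioka's Theorem to the evaluation map. Given $\varepsilon>0$ and $d\in\Delta$, the nonempty open set $\{d<\varepsilon\}$ contains some $g_0\in G_1$. Hence there are neighborhoods $O$ of $e$ and $N$ of $d$ with $d'(g_0g)<\varepsilon$ for $g\in O$ and $d'\in N$. For these we get $d'(g)\le d'(g_0)+d'(g_0g)<2\varepsilon$. Now cover $\Delta$ by finitely many such $N$ and intersect the corresponding sets $O$.
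\end{proof}

The second lemma is a band limited, vector valued form of the Calder\'on--Vaillancourt estimate. We prove it by the usual passage to anti-Wick symbols.

\begin{lem}\label{lem:CV}
Let $W(y)=e^{i\Phi(y)}$ be a regular Weyl system over a finite-dimensional subspace $Y\subseteq X$. Let $f$ be as in \eqref{eq:band} and $Z\subseteq Y$ be compact. Then there is a constant $c$ such that, for all continuous maps $a,b\colon K\to Z$ and all unit vectors $v$,
\[
\int_K\big\|\big(f(\Phi(a_s))-f(\Phi(b_s))\big)v\big\|^2\,ds\le c\,\sup_{\xi\in Y^*}\int_K|f(\xi(a_s))-f(\xi(b_s))|^2\,ds.
\]
\end{lem}

\begin{proof}
Embed $Y$ in a finite-dimensional symplectic space. A Fock representation then gives a regular Weyl system $W'$ over $(Y,-\sigma)$ and a unit vector $\Omega$ for which $\gamma(y):=\la W'(y)\Omega,\Omega\ra$ is a Gaussian. The product $W\otimes W'$ is a continuous unitary representation of the additive group $Y$. Let $P$ be its spectral measure on $Y^*$. With $Jv:=v\otimes\Omega$ we have
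\[
\gamma(y)W(y)=J^*\Big(\int e^{i\xi(y)}\,dP(\xi)\Big)J.
\]
Choose a Schwartz function $\kappa$ on $Y^*$ with $\int\kappa(\zeta)e^{i\zeta(y)}\,d\zeta=1/\gamma(y)$ on the compact set $(\supp k)\cdot Z$. Put
\[
F_s(\xi):=f(\xi(a_s))-f(\xi(b_s)),\qquad\tilde F_s(\xi):=\int\kappa(\zeta)F_s(\xi+\zeta)\,d\zeta.
\]
Integrating $W(ra_s)-W(rb_s)$ against $k(r)\,dr$ gives
\[
f(\Phi(a_s))-f(\Phi(b_s))=J^*\Big(\int\tilde F_s\,dP\Big)J.
\]
So the left hand side of the claimed inequality is at most $\int_K\int|\tilde F_s|^2\,d\mu\,ds$, where $\mu:=\la P(\cdot)Jv,Jv\ra$ is a probability measure. Since
\[
|\tilde F_s(\xi)|^2\le\|\kappa\|_1\int|\kappa(\zeta)|\,|F_s(\xi+\zeta)|^2\,d\zeta,
\]
Fubini's Theorem gives the claim with $c=\|\kappa\|_1^2$.
\end{proof}

\begin{thebibliography}{DKR66}

\bibitem[BGN20]{BGN20} D.~Belti\c t\u a, H.~Grundling and K.-H.~Neeb, \emph{Covariant representations for possibly singular actions on $C^*$-algebras}, Dissertationes Math. \textbf{549} (2020); arXiv:1708.01028.

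\bibitem[BR02]{BR02} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1}, 2nd ed., Springer, 2002.

\bibitem[BG08]{BG08} D.~Buchholz and H.~Grundling, \emph{The resolvent algebra: a new approach to canonical quantum systems}, J. Funct. Anal. \textbf{254} (2008), 2725--2779.

\bibitem[DKR66]{DKR66} S.~Doplicher, D.~Kastler and D.~W.~Robinson, \emph{Covariance algebras in field theory and statistical mechanics}, Comm. Math. Phys. \textbf{3} (1966), 1--28.

\bibitem[Gl62]{Gl62} I.~Glicksberg, \emph{Uniform boundedness for groups}, Canad. J. Math. \textbf{14} (1962), 269--276.

\bibitem[GrN14]{GrN14} H.~Grundling and K.-H.~Neeb, \emph{Crossed products of $C^*$-algebras for singular actions}, J. Funct. Anal. \textbf{266} (2014), 5199--5269; arXiv:1210.3409.

\bibitem[GrN20]{GrN20} H.~Grundling and K.-H.~Neeb, \emph{Crossed products of $C^*$-algebras for singular actions with spectrum conditions}, J. Operator Theory \textbf{84} (2020), 369--451; arXiv:1809.09781.

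\bibitem[Ha75]{Ha75} U.~Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. \textbf{37} (1975), 271--283.

\bibitem[Nak25]{Nak25} Y.~Nakae, \emph{Takai duality and crossed product hosts in $C^*$-actions}, arXiv:2503.09043; see also the version entitled \emph{Crossed product duality for singular actions and Pedersen rigidity of continuous actions}.

\bibitem[Nam74]{Nam74} I.~Namioka, \emph{Separate continuity and joint continuity}, Pacific J. Math. \textbf{51} (1974), 515--531.

\bibitem[Ne08]{Ne08} K.-H.~Neeb, \emph{A complex semigroup approach to group algebras of infinite dimensional Lie groups}, Semigroup Forum \textbf{77} (2008), 5--35.

\bibitem[NSZ17]{NSZ17} K.-H.~Neeb, H.~Salmasian and C.~Zellner, \emph{Smoothing operators and $C^*$-algebras for infinite dimensional Lie groups}, Internat. J. Math. \textbf{28} (2017).

\bibitem[Wil07]{Wil07} D.~P.~Williams, \emph{Crossed Products of $C^*$-Algebras}, Math. Surveys and Monographs \textbf{134}, Amer. Math. Soc., 2007.

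\end{thebibliography}

\end{document}
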